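\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defini}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{{\rm Tr}^{\boxtimes 2}}
\newcommand{\Zdam}{Z_{O\hspace{-.175em}-\hspace{-.175em}O}}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\huge A short proof of the invariance of the modified $\Theta$-invariant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip5mm

\begin{abstract}
Cattaneo and Shimizu showed that a combination of the theta and dumbbell integrals is an invariant of framed 3-manifolds with acyclic adjoint local systems. We give a short proof of their theorem. It starts from the observation that the dumbbell integral is the helicity of an exact 2-form on the 3-manifold. One more use of Stokes' theorem then shows independence of the propagator. A homotopy of the framing is absorbed in a collar on which the theta integrand is identically zero.
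\end{abstract}

\section{Introduction}
The Chern--Simons perturbation theory of Axelrod and Singer \cite{AS} and Kontsevich \cite{Kon} produces invariants of 3-manifolds with flat connections by integration over configuration spaces. Bott and Cattaneo \cite{BC} gave a topological construction of its 2-loop term, the $\Theta$-invariant. Cattaneo and Shimizu \cite{CS} noticed that this construction needs a cohomology group to vanish, and they removed that assumption. Their propagator $\omega$ has an additional boundary term $\xi$, and they correct the theta integral $Z_\Theta$ by a dumbbell integral $\Zdam$. Kodani and Liu \cite{KL} extended the result to all loop orders by means of graph complexes, and found special propagators for which $\Zdam=0$.

The proof in \cite{CS} uses excision and exact sequences of pairs, split by an involution. It first compares propagators with the same boundary value. It then constructs a propagator on the 7-manifold $[0,1]\times C_2(M)$ and computes the variation of both integrals again.

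Here we evaluate the dumbbell integral instead of varying it. Let $l$ be the Lie bracket. Then
\begin{equation}\label{helicity}
\Zdam(\omega,\xi)=\int_M\langle\zeta,d\zeta\rangle
\qquad\text{whenever } d\zeta=l(\xi).
\end{equation}
With this formula, any two propagators for the same framing data can be compared in one calculation. The formula also shows that $\Zdam$ is unaffected by any change of $\omega$ that keeps $\xi$. We can therefore carry out a homotopy of the framing inside a collar of $\partial C_2(M)$ where $\omega^3=0$, and nothing is left to compute. The proof needs no relative cohomology and no parametrized propagator. It also makes no use of the antisymmetry of $\omega$, so it covers a larger class of propagators. The only theorems it uses are those of Stokes and K\"unneth.

Several ingredients come from earlier work. Formula \eqref{helicity} is a twisted version of the classical expression of helicity as a linking integral \cite[Chapter~III]{AK}; we have not seen it used for the present purpose. Lemma~\ref{collar} develops the cut-off construction of \cite[Section~1]{BC}. The cancellation by the Jacobi identity is due to \cite{AS}. The primitive $\zeta$, the computation in Lemma~\ref{jacobi} and the factorization of a difference of cubes occur in \cite[Section~4.1]{CS}, for fixed $\xi$. Interpolating forms on $[0,1]\times S^2$ and on $[0,1]\times\partial C_2(M)$ are standard; see \cite{Les,CS}. All that the main theorem needs is proved below.

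Section~2 contains the definitions and statements, including a correction to a coefficient printed in the arXiv version of \cite{CS} (Remark~\ref{coefficient}). Section~3 constructs propagators, and Section~4 proves the theorem. Section~5 obtains the framing correction as a by-product.

\subsection*{Orientation convention}
We orient boundaries with the outward normal first, and products in the order of their factors. Framings are compatible with the orientation.

\section{The invariant}
Let $M$ be a closed oriented 3-manifold with a framing $f$. Let $G$ be a semi-simple Lie group with Lie algebra $\g$, and let $\rho:\pi_1(M)\to G$ be a representation. Write $E$ for the flat bundle associated with ${\rm Ad}\circ\rho$, and assume that $H^*(M;E)=0$. Put $E\boxtimes E=\pi_1^*E\otimes\pi_2^*E$, where $\pi_1,\pi_2:M^2\to M$ are the projections. The K\"unneth formula gives
\begin{equation}\label{kunneth}
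H^*(M^2;E\boxtimes E)=H^*(M;E)\otimes H^*(M;E)=0.
\end{equation}
A product of bundle-valued forms means the wedge product of the forms and the tensor product of the coefficients. Restriction to a submanifold means pull-back.

\subsection{The configuration space}
Let $q:C=C_2(M)\to M^2$ be the real blow-up along the diagonal $\Delta$, which we identify with $M$. Put $F=q^*(E\boxtimes E)$. Through $v\mapsto(-v,v)$, the boundary $\partial C$ is the bundle of rays in $TM$; no metric is involved. The framing identifies $\partial C$ with $M\times S^2$ as an oriented manifold. The two projections are $q:\partial C\to M$ and $p:\partial C\to S^2$.

Exchanging the two points, together with the two factors of $E\boxtimes E$, defines an involution $T$ of $(C,F)$. On $\partial C$ it is the antipodal map of each fiber.

\subsection{The contractions}
Let $\langle\,,\rangle$ denote the Killing form of $\g$ and also the induced form on $\g\otimes\g$. Let $\Lambda^2\g\subset\g\otimes\g$ be the space of skew tensors. For dual bases $(e_i)$ and $(e^i)$ of $\g$, put
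$$\one=\sum_i e_i\otimes e^i,\qquad l(x\otimes y)=[x,y],\qquad
{\rm Tr}(x\otimes y\otimes z)=\langle[x,y],z\rangle .$$
The tensor $\one$ is symmetric, and $\langle x\otimes y,\one\rangle=\langle x,y\rangle$. These tensors and maps are $G$-invariant. They therefore pass to $E$ and commute with $d$.

The map $\tr:E^{\otimes3}\boxtimes E^{\otimes3}\to\RR$ applies ${\rm Tr}$ at each of the two points. Since ${\rm Tr}$ is alternating, $\tr$ is a symmetric trilinear form on $F$.

\subsection{The invariant}
Choose a 2-form $\omega_{S^2}$ on $S^2$ that has integral $1$ and is odd under the antipodal map. We call $\sigma=p^*\omega_{S^2}$ an \emph{angular form} of $f$. A \emph{propagator} for $\sigma$ is a pair of closed forms $\omega\in\Omega^2(C;F)$ and $\xi\in\Omega^2(M;\Lambda^2E)$ with
$$\omega|_{\partial C}=\sigma\one+q^*\xi .$$
The pairs used in \cite{CS} are the propagators that also satisfy $T^*\omega=-\omega$.

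\begin{prop}\label{existence}
Every angular form has a propagator, and one can arrange that $T^*\omega=-\omega$.
\end{prop}

\begin{defini}
For a propagator $(\omega,\xi)$, put
$$Z_\Theta(\omega)=\int_C\tr\omega^3,\qquad
\Zdam(\omega,\xi)=\int_C\tr\big((q^*\pi_1^*\xi)(q^*\pi_2^*\xi)\,\omega\big),$$
$$Z_1=Z_\Theta(\omega)-\tfrac32\Zdam(\omega,\xi).$$
\end{defini}

\begin{theorem}[{Cattaneo--Shimizu \cite[Theorem~2.3]{CS}}]\label{main}
The number $Z_1$ does not depend on $\omega$, $\xi$ or $\omega_{S^2}$, and a homotopy of the framing does not change it. It is thus an invariant of $M$, $\rho$ and the homotopy class of $f$.
\end{theorem}

\begin{remark}\label{coefficient}
The March 2019 arXiv version of \cite{CS} prints $3$ in place of $\frac32$. In Section~4.2 of that version, one expression stands for two contractions that differ by the factor $\frac12$ of Lemma~\ref{jacobi} below. Kodani and Liu \cite{KL} quote the invariant as $\frac1{12}Z_\Theta-\frac18\Zdam$, which is our $\frac1{12}Z_1$. We check in Section~\ref{forced} that the theorem fails for every coefficient other than $\frac32$.
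\end{remark}

\section{Proof of Proposition~\ref{existence}}
Take a tubular neighborhood $\pi:N\to\Delta$ in $M^2$. Radial parallel transport identifies the flat bundles $(E\boxtimes E)|_N$ and $\pi^*(E\otimes E)$. Polar coordinates give a collar $q^{-1}(N)=[0,3)\times\partial C$. We write $t$ for its first coordinate and $r$ for its projection to $\partial C$, so that $q\circ r=\pi\circ q$. Put
$$U=[0,1]\times\partial C,$$
oriented as a subset of $C$.

\begin{lemma}\label{collar}
Let $\alpha\in\Omega^k(C;F)$ be closed, with $k\ge1$.
\begin{itemize}
\item[(1)] There is $h\in\Omega^{k-1}(C;F)$ such that $h|_{\partial C}=0$ and $\alpha-dh=r^*(\alpha|_{\partial C})$ on $U$.
\item[(2)] If $\alpha|_{\partial C}=q^*\gamma$ for a form $\gamma$ on $M$, then there are $\eta\in\Omega^{k-1}(C;F)$ and $a\in\Omega^{k-1}(M;E\otimes E)$ such that
$$\alpha=d\eta,\qquad \eta|_{\partial C}=q^*a,\qquad\gamma=da .$$
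\end{itemize}
\end{lemma}

\begin{proof}
(1) On the collar write $\alpha=\alpha_t+dt\wedge\beta_t$, where $\alpha_t$ and $\beta_t$ are forms on $\partial C$. Since $\alpha$ is closed, $\partial_t\alpha_t=d\beta_t$. Hence $\alpha-r^*\alpha_0=d\int_0^t\beta_s\,ds$ on the collar. Take $h=\chi(t)\int_0^t\beta_s\,ds$, where $\chi$ is smooth, equal to $1$ for $t\le1$ and equal to $0$ for $t\ge2$.

(2) Now $\alpha-dh=q^*\pi^*\gamma$ on $U$. So $\alpha-dh$ is the pull-back of a smooth closed form on $M^2$ that equals $\pi^*\gamma$ near $\Delta$. By \eqref{kunneth}, this form has a primitive $b$. Take $\eta=h+q^*b$ and $a=b|_\Delta$.
\end{proof}

To prove the proposition, extend $\sigma\one$ to any form $\omega_0\in\Omega^2(C;F)$. Then $d\omega_0$ restricts to zero on $\partial C$. Lemma~\ref{collar}(2) gives $d\omega_0=d\eta$ with $\eta|_{\partial C}=q^*a$ and $da=0$. The form $\omega_1=\omega_0-\eta$ is closed and has boundary value $\sigma\one-q^*a$. Since $T^*(\sigma\one)=-\sigma\one$, we may take $\omega=\frac12(\omega_1-T^*\omega_1)$ and let $\xi$ be the skew part of $-a$. \qed

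\section{Proof of Theorem~\ref{main}}
We deduce the theorem from two statements.

\begin{prop}\label{step1}
All propagators for a given angular form $\sigma$ yield the same value of $Z_1$.
\end{prop}

Denote this value by $Z_1(\sigma)$.

\begin{prop}\label{step2}
Let $\sigma$ and $\sigma'$ be angular forms of two framings. Suppose that $\widetilde\sigma\in\Omega^2(U;\RR)$ is closed, restricts to $\sigma'$ on $\partial C$, and equals $r^*\sigma$ near $t=1$. Then
$$Z_1(\sigma')-Z_1(\sigma)=\tr(\one^{\otimes3})\int_U\widetilde\sigma^3 .$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\sigma=p^*\omega_{S^2}$ and $\sigma'=p'^*\omega'_{S^2}$ be angular forms of homotopic framings. There is a smooth homotopy $p_t:\partial C\to S^2$ with $p_0=p'$ and with $p_t=p$ near $t=1$. Write $\omega'_{S^2}-\omega_{S^2}=d\mu$, and choose a smooth function $\lambda(t)$ with $\lambda(0)=1$ that vanishes near $t=1$. Let $\widetilde\sigma$ be the pull-back of $\omega_{S^2}+d(\lambda\mu)$ under
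$$U\to[0,1]\times S^2,\qquad(t,u)\mapsto(t,p_t(u)).$$
The target has dimension $3$, so $\widetilde\sigma^2=0$. Proposition~\ref{step2} gives $Z_1(\sigma')=Z_1(\sigma)$.
\end{proof}

\subsection{Proof of Proposition~\ref{step1}}
Let $(\omega,\xi)$ be a propagator for $\sigma$. The form $l(\xi)$ is closed and $H^2(M;E)=0$, so $l(\xi)$ is exact.

\begin{lemma}\label{dumbbell}
If $\zeta\in\Omega^1(M;E)$ and $d\zeta=l(\xi)$, then $\Zdam(\omega,\xi)=\int_M\langle\zeta,d\zeta\rangle$. In particular, $\Zdam$ depends only on $\xi$.
\end{lemma}

\begin{proof}
Put $\zeta_i=q^*\pi_i^*\zeta$. By the definition of ${\rm Tr}$, the dumbbell integrand is
$$\langle d\zeta_1\,d\zeta_2,\omega\rangle=d\langle\zeta_1\,d\zeta_2,\omega\rangle .$$
Stokes' theorem gives
$$\Zdam(\omega,\xi)=\int_{M\times S^2}\big\langle q^*(\zeta\,d\zeta),\ \sigma\one+q^*\xi\big\rangle=\int_M\langle\zeta,d\zeta\rangle .$$
In the last step, $\sigma$ has integral $1$ on each fiber, and the term containing $\xi$ vanishes because it comes from a 5-form on $M$.
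\end{proof}

\begin{lemma}\label{jacobi}
For $u\in\g\otimes\g$ and $v\in\Lambda^2\g$, we have $\tr(u\otimes v\otimes\one)=\frac12\langle l(u),l(v)\rangle$.
\end{lemma}

\begin{proof}
By linearity, take $u=x\otimes y$ and $v=z\otimes w-w\otimes z$, so that $l(v)=2[z,w]$. By the invariance of the Killing form and the Jacobi identity, the left side is
\begin{align*}
\langle[x,z],[y,w]\rangle-\langle[x,w],[y,z]\rangle
&=\big\langle x,[z,[y,w]]-[w,[y,z]]\big\rangle\\
&=\langle x,[y,[z,w]]\rangle=\langle[x,y],[z,w]\rangle .\qedhere
\end{align*}
\end{proof}

Let $(\omega',\xi')$ be another propagator for $\sigma$. Lemma~\ref{collar}(2), applied to $\omega'-\omega$, gives
$$\omega'-\omega=d\eta,\qquad\eta|_{\partial C}=q^*a,\qquad\xi'-\xi=da .$$
Choose a primitive $\zeta$ of $l(\xi)$. Then $\zeta'=\zeta+l(a)$ is a primitive of $l(\xi')$, and
\begin{align*}
Z_\Theta(\omega')-Z_\Theta(\omega)
&=\int_{\partial C}\tr\big(\eta\,(\omega^2+\omega\omega'+\omega'^2)\big)\\
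&=3\int_M\tr\big(a\,(\xi+\xi')\,\one\big)\\
&=\frac32\int_M\langle\zeta'-\zeta,\ d\zeta+d\zeta'\rangle\\
&=\frac32\int_M\langle\zeta',d\zeta'\rangle-\frac32\int_M\langle\zeta,d\zeta\rangle .
\end{align*}
The first equality uses the symmetry of $\tr$ and Stokes' theorem. For the second, $\sigma^2=0$ and all 4-forms on $M$ vanish, so only the terms with exactly one factor $\sigma$ remain. The third is Lemma~\ref{jacobi}. The fourth holds because $\langle\zeta',d\zeta\rangle-\langle\zeta,d\zeta'\rangle=d\langle\zeta,\zeta'\rangle$.

By Lemma~\ref{dumbbell}, the last line is $\frac32\Zdam(\omega',\xi')-\frac32\Zdam(\omega,\xi)$. \qed

\subsection{Proof of Proposition~\ref{step2}}
By Proposition~\ref{existence} and Lemma~\ref{collar}(1), there is a propagator $(\omega,\xi)$ for $\sigma$ with $\omega=r^*(\sigma\one+q^*\xi)$ on $U$. Define
$$\omega'=\widetilde\sigma\one+r^*q^*\xi\ \text{ on }U,\qquad \omega'=\omega\ \text{ outside }U.$$
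The two formulas agree near $t=1$, so $(\omega',\xi)$ is a propagator for $\sigma'$. By Lemma~\ref{dumbbell}, the two propagators have the same dumbbell integral.

On $U$ we have $\omega^3=0$, because $\omega$ is pulled back from a 5-manifold. Since $\xi^2=0$, we also have on $U$
$$\tr\omega'^3=\widetilde\sigma^3\,\tr(\one^{\otimes3})+3\,\widetilde\sigma^2\,r^*q^*\tr(\one\,\xi\,\one).$$
The last term vanishes by Lemma~\ref{jacobi}, as $l(\one)=0$. Integrating over $U$ proves the proposition, and with it Theorem~\ref{main}. \qed

\subsection{The coefficient $\frac32$}\label{forced}
To justify Remark~\ref{coefficient}, it is enough to show that $\Zdam$ alone is not invariant when $\g\ne0$. Since $[\g,\g]=\g$, there is $v\in\Lambda^2\g$ with $\langle l(v),l(v)\rangle\neq0$. Take a coordinate ball in $M$, a flat trivialization of $E$ over it, and a nonzero bump function $\varphi$ supported in it. Put $a=\varphi\,(dz+x\,dy)\,v$, and extend $a$ to a form $b\in\Omega^1(M^2;E\boxtimes E)$ that is odd under the exchange of the two points.

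If $(\omega,\xi)$ is a propagator, then so is $(\omega+s\,q^*db,\ \xi+s\,da)$ for every $s\in\RR$, and the condition $T^*\omega=-\omega$ is preserved. By Lemma~\ref{dumbbell}, its dumbbell integral is a polynomial in $s$, in which $s^2$ has the coefficient
$$\int_M\langle l(a),d\,l(a)\rangle=\langle l(v),l(v)\rangle\int\varphi^2\,dx\,dy\,dz\neq0 .$$

\section{A framing correction}
Proposition~\ref{step2} also applies to framings that are not homotopic. To state the result, we take the signature defect from \cite[Section~5.1]{CS}; nothing above depends on it.

Choose a compact oriented 4-manifold $W$ with boundary $M$ and Euler characteristic zero, and a rank 3 subbundle of $TW$ extending $TM$. The sphere bundle $X$ of this subbundle has boundary $\partial C$. Choose a closed 2-form $\alpha_W$ on $X$ that restricts to an angular form of $f$ and represents half the Euler class of the vertical tangent bundle. The signature defect is
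$$\delta(f)=\int_X\alpha_W^3-\tfrac34\,{\rm Sign}\,W,$$
and it depends only on $f$.

\begin{theorem}
The number $Z_1+(\dim\g)\,\delta(f)$ is independent of the framing $f$.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\sigma'$ be angular forms of framings $f$ and $f'$. The class of $\sigma'-\sigma$ in $H^2(M\times S^2;\RR)$ has fiber integral zero, so it comes from $M$. It is also odd under the antipodal map, so it vanishes. Write $\sigma'-\sigma=d\nu$. With $\lambda$ as in Section~4, the form $\widetilde\sigma=r^*\sigma+d(\lambda\,r^*\nu)$ satisfies the hypotheses of Proposition~\ref{step2}.

Identify a collar of $\partial X$ with $U$. By the argument of Lemma~\ref{collar}(1), we may assume that $\alpha_W=r^*\sigma$ on $U$. Then $\alpha_W+d(\lambda\,r^*\nu)$ is an admissible form for $f'$, and so
$$\delta(f')-\delta(f)=\int_U\widetilde\sigma^3 .$$
The theorem now follows from Proposition~\ref{step2}, because
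\[
\tr(\one^{\otimes3})=\sum_{i,j}\langle[e_i,e_j],[e^i,e^j]\rangle
=-\sum_i{\rm trace}({\rm ad}\,e^i\circ{\rm ad}\,e_i)=-\dim\g .\qedhere
\]
\end{proof}

This is \cite[Theorem~5.1]{CS}, except that the arXiv version gives $(\dim\g)^2$ for the constant $\tr(\one^{\otimes3})$.

\end{document}
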